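\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\Z{\mathbf Z}
\def\R{\mathbf R}
\def\C{\mathbf C}
\def\T{\mathbf T}
\def\PP{\mathsf P}
\def\EE{\mathsf E}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coc}{Coc}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\stat}[2]{\medskip\noindent{\bf #1}\ {\it #2}\medskip}

\begin{document}

\title{Lebesgue spectrum in extensions of\\ deterministic Poisson suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a mixing automorphism of zero entropy over which no finite-dimensional unitary cocycle has singular continuous spectrum. A circle-valued cocycle over it is either cohomologous to a constant or has countable Lebesgue spectrum. Its generic extension and all its weakly mixing isometric extensions have countable Lebesgue spectrum, as they do for a K-automorphism. For a second automorphism with the same entropy and the same spectrum, the generic extension is singular relative to the base. This answers Ryzhikov's question on the lifting of Lebesgue spectrum and shows that the outcome is decided neither by entropy nor by spectrum.

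Bibliography: 20 titles.
\end{abstract}

\section{Introduction}

\head{Cocycles and singular vectors.}
Let $S$ be an automorphism of a standard non-atomic probability space $(\Omega,\PP)$, and let $\K$ be a separable complex Hilbert space. A \emph{cocycle} is a measurable map $\phi$ from $\Omega$ to the unitary group of $\K$. It defines a unitary operator
$$V_\phi g(\omega)=\phi(\omega)g(S\omega),\qquad g\in L_2(\Omega;\K).$$
The Koopman operator of an ergodic extension of $S$ has this form. A vector $g$ is \emph{singular} if its spectral measure $\sigma_g$ is singular with respect to the normalized Lebesgue measure $\lambda$ on the circle $\T$. We write $|\cdot|$ for the norm in $\K$ and $\|\cdot\|$ for the norm in $L_2$.

We say that $S$ has the \emph{constant norm property} if, for every $\K$, every cocycle $\phi$ and every singular vector $g$ of $V_\phi$, the function $|g(\omega)|$ is constant almost everywhere.

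\head{The lifting problem.}
K-automorphisms have countable Lebesgue spectrum \cite{RS}. The K-property passes to weakly mixing compact group extensions \cite{P,T} and to the generic extension \cite{GTW}. An ergodic system of positive entropy is even isomorphic to its generic extension, while a system of zero entropy never is \cite{AGTW}.

V.\,V. Ryzhikov proved that generic extensions preserve mixing and singularity of the spectrum. He asked whether they preserve Lebesgue spectrum (\cite[\S\S1,\,7]{R1}; \cite[\S5, Problem 5]{R2}). By the results just quoted, the question concerns systems of zero entropy. We know of no earlier example of such a system with either answer.

\head{Deterministic systems that lift Lebesgue spectrum.}
Our main result is that {\it there is a mixing automorphism $S$ of zero entropy with the constant norm property} (Theorems 3.1 and 4.2, Corollary 5.2). It is an explicit Poisson suspension. For this $S$:

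(a) {\it no cocycle with $\dim\K<\infty$ has singular continuous spectrum;}

(b) {\it a circle-valued cocycle is either cohomologous to a constant or has countable Lebesgue spectrum;}

(c) {\it the generic extension and all weakly mixing isometric extensions have countable Lebesgue spectrum.}

No regularity beyond measurability is assumed of the cocycles. So these spectral consequences of the K-property do not require positive entropy.

\head{Systems that do not lift it.}
If $S$ has no countable Lebesgue component, its generic extension is singular relative to the base (Theorems 5.1 and 6.2). An automorphism with simple Lebesgue spectrum was recently constructed in \cite{OAI}, so Lebesgue spectrum is not lifted in general. Theorem 6.3 gives a counterexample of zero entropy with countable Lebesgue spectrum, that is, with the same entropy and spectrum as the system in (a)--(c). Only these counterexamples depend on the preprint \cite{OAI}.

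\head{Method and related work.}
A long piece of the orbit of a singular vector lies near a subspace of $\C^N$ of small relative dimension. We show that no vector of such a subspace can concentrate on, or avoid, the set of times at which the Poisson particles visit a given set. For sets with independent entries, estimates of this kind go back to Bourgain and Tzafriri \cite{BT}. In our case the entropy is zero, and the number of entries changed by one particle grows without bound with $N$.

We add the particles one at a time and apply the barrier method of Batson, Spielman and Srivastava \cite{BSS}. Random updates of a barrier were used in \cite{SV}, and higher powers of the resolvent in \cite{ALO}. The additional point here is that square summable correlations allow us to control the update made by a whole particle, with constants independent of $N$.

Our base transformation has random spacers, as in Ornstein's construction \cite{O}, and they are lacunary, as in the Sidon constructions whose suspensions were studied in \cite{R3}. In \S5 we use the Hellinger integral together with the central limit theorem, as was done for rank one transformations in \cite{B,A}.

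\section{Auxiliary statements. Extensions and Poisson suspensions}

\stat{Lemma 2.1.}{Let $g$ be a singular unit vector of a unitary operator $V$, and let $\delta>0$. For all large $N$ there is an orthogonal projection $P$ in $\C^N$ of rank at most $\delta N$ such that $h=(Vg,\dots,V^Ng)$ satisfies $\|h-Ph\|^2\le\delta N$. Here $P$ acts on the index of the tuple.}

Proof. The vectors $\chi_\zeta=N^{-1/2}(\zeta^i)_{i=1}^N$, $\zeta^N=1$, form an orthonormal basis. The coefficient of $h$ at $\chi_\zeta$ has squared norm $\int F_N(z\bar\zeta)\,d\sigma_g(z)$, where $F_N(z)=N^{-1}|\sum_{i=1}^Nz^i|^2$.

Take a compact Lebesgue null set $Z$ with $\sigma_g(Z)>1-\delta/2$, and a finite union of open arcs $O\supset Z$ with $\lambda(O)<\delta/2$. Let $P$ project onto the span of the $\chi_\zeta$ with $\zeta\in O$. Its rank is at most $\delta N$ for large $N$. We have $\sum_\zeta F_N(z\bar\zeta)=N$ for all $z$, and $F_N(z\bar\zeta)=O(1/N)$ uniformly in $z\in Z$, $\zeta\notin O$. Hence $\|h-Ph\|^2\le\delta N/2+O(1)$. The lemma is proved.

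\medskip
Let $w_g$ be the density of the absolutely continuous part of $\sigma_g$. For a Borel set $E\subset\T$ put
$$\nu_E(g)=\nu_E(g,V)=\int_E\sqrt{w_g}\,d\lambda .$$
By the spectral theorem this is a seminorm in $g$, and $\nu_E(g)\le\|g\|$. It vanishes for all $g$ exactly when $V$ has no absolutely continuous spectrum on $E$.

\stat{Lemma 2.2.}{With the infimum taken over strictly positive trigonometric polynomials $\rho$,
$$\nu_E(g,V)=\inf_\rho\ \frac12\Big(\langle\rho(V)g,g\rangle+\int_E\rho^{-1}d\lambda\Big).$$
Consequently $\nu_E(g,V)$ is upper semicontinuous in $V$ for the strong topology, and the unitary operators with singular spectrum form a $G_\delta$-set.}

Proof. One inequality follows from $2\sqrt{w_g}\le\rho w_g+\rho^{-1}$. For the other, let $Z$ be a null set carrying the singular part of $\sigma_g$. On $E\setminus Z$ let $\rho$ be $w_g^{-1/2}$ truncated to $[1/n,n]$, and elsewhere let $\rho=1/n$. For this Borel function the expression under the infimum is at most $\nu_E(g)+(1+\|g\|^2)/n$. It remains to approximate $\rho$, in measure with respect to $\sigma_g+\lambda$, by trigonometric polynomials with values in $[1/n,n]$. The lemma is proved. (The last assertion is well known; see \cite{S} and \cite[\S4]{R1}.)

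\stat{Lemma 2.3.}{For every $d$ there are $\kappa<1$ and $c>0$ such that, for all $v_1,\dots,v_n\in\C^d$ and independent uniform signs,
$$\EE\Big|\sum_j\pm v_j\Big|\le\kappa\Big(\sum_j|v_j|^2\Big)^{1/2}+c\max_j|v_j|.$$}

Proof. Otherwise there is a sequence of families with $\sum|v_j|^2=1$, $\max|v_j|\to0$ and $\EE|\sum\pm v_j|\to1$. By the central limit theorem, a subsequence of the sums converges in law to a centered Gaussian vector $\Gamma$ in $\R^{2d}$ with $\EE|\Gamma|^2=1=\EE|\Gamma|$. Then $|\Gamma|=1$ almost surely, which is impossible. The lemma is proved.

\head{Spaces of cocycles and extensions.}
Let $\Coc(S)$ be the Polish group of measurable functions $\psi:\Omega\to\T$, with convergence in measure. Cocycles $\psi$ and $\psi\cdot\bar b\cdot(b\circ S)$, where $|b|=1$, are called \emph{cohomologous}. The operator of the second one is $\bar b\,V_\psi\,b$.

Let $\Ext(S)$ be the space of skew products $R(\omega,y)=(S\omega,R_\omega y)$ with fibre $(\T,\lambda)$, equipped with the Halmos metric. Two of them are cohomologous if they are conjugate by a skew product over the identity. A property is \emph{generic} if it holds on a set containing a dense $G_\delta$-set. For ergodic $S$, every cohomology class is dense, both in $\Coc(S)$ and in $\Ext(S)$. This is a standard consequence of the Rokhlin lemma; see \cite[\S2]{R1}.

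The Koopman operator of $R$ is the direct sum of the Koopman operator of $S$ and a \emph{relative part} $V_R$. The latter is an operator $V_\phi$ with $\K=L_2(\T)\ominus\C$, and it depends strongly continuously on $R$. For the circle extension $R(\omega,y)=(S\omega,\psi(\omega)y)$ we have $V_R=\bigoplus_{n\ne0}V_{\psi^n}$.

\head{Poisson suspensions.}
Let $T$ be an automorphism of a standard non-atomic space $(X,\mu)$ with infinite $\sigma$-finite measure. Its \emph{Poisson suspension} is the map $S\omega=T(\omega)$ on the space $(\Omega,\PP)$ of Poisson configurations $\omega\subset X$ of intensity $\mu$. Recall that $\PP(\omega\cap A=\varnothing)=e^{-\mu(A)}$.

We say that $T$ has \emph{square summable correlations} if $X$ is an increasing union of sets $X_j$ such that
\begin{equation}\label{l2}
\sum_{n\in\Z}\mu(X_j\cap T^nX_j)^2<\infty\qquad\text{for each }j.
\end{equation}
Consider the events $\{\omega\cap A=\varnothing\}$, where $A$ is a measurable subset of some $X_j$. They are closed under intersection. They also generate the $\sigma$-algebra of $\Omega$, because the number of points in $A$ is the limit of the numbers of occupied cells in finer and finer partitions of $A$.

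\section{Square summable correlations and zero entropy}

\head{The construction.}
Let $A$ be the space of pairs $(c,x)$ of sequences indexed by $j\ge1$, where
$$c_j\in\{5^j,\dots,2\cdot5^j-1\},\qquad x_j\in\{0,1\}.$$
All coordinates are independent and uniform. We discard the eventually constant sequences $x$. On $A$ consider the map that fixes $c$ and acts on $x$ as the dyadic odometer. Let $T$ be the tower over this map with return time
$$r(c,x)=c_j-(c_1+\dots+c_{j-1}),\qquad j=\min\{i:x_i=0\}.$$
Since $c_1+\dots+c_{j-1}<5^j/2$, we have $5^j/2<r<2\cdot5^j$. So the tower $(X,\mu)$ has infinite measure, and $\mu(A)=1$. For fixed $c$ this is a rank one construction with two columns at each stage. The automorphism $T$ is not ergodic, and we do not need it to be.

The orbit of $(c,x)\in A$ visits $A$ exactly at the points $(c,x')$, where $x'$ differs from $x$ in finitely many places. The time of such a visit is
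\begin{equation}\label{time}
n=\sum_jc_j(x'_j-x_j).
\end{equation}
The last place at which $x'$ and $x$ differ is the \emph{order} of the visit. A visit of order $j$ has $|n|>5^j/2$.

\stat{Theorem 3.1.}{The automorphism $T$ has square summable correlations, and its Poisson suspension has zero entropy.}

Proof. Let $b_j(n)$ be the measure of the set of points of $A$ that make a visit of order $j$ at time $n$. Every point has $2^{j-1}$ visits of order $j$, so $\sum_nb_j(n)\le2^{j-1}$. If $n$, $x$, $x'$ and $c_1,\dots,c_{j-1}$ are given, then \eqref{time} determines $c_j$. Hence $b_j(n)\le2^{j-1}5^{-j}$, and
$$\sum_j\|b_j\|_{l_2}\le\sum_j2^{j-1}5^{-j/2}<\infty .$$
Thus the sequence $\mu(A\cap T^nA)$ is in $l_2$, and the sets $X_j=\bigcup_{|n|\le j}T^nA$ satisfy \eqref{l2}.

Partition $A$ into cylinders according to the first $l$ coordinates of $c$ and $x$. Let $\mathcal P_l$ be the finite partition of $\Omega$ that records which of these cylinders are occupied. The partitions $\mathcal P_l$ increase, and together with their shifts they generate. It is therefore enough to show that $h(S,\mathcal P_l)=0$.

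Take $j\ge l$ and $N=5^j$. The set $W=\bigcup_{0\le n<N}T^{-n}A$ has measure
$$\mu(W)=\int_A\min(r,N)\,d\mu\le2\sum_{i\le j}(5/2)^i+5^j2^{-j}\le5(5/2)^j.$$
The \emph{itinerary} of a point of $W$ is the list of its visits to the cylinders at times $0\le n<N$. Relative to the first of these visits, all the others have order at most $j$. So the itinerary is determined by the time of the first visit and the first $j$ coordinates of $c$ and $x$ at that time. The number $Q$ of itineraries satisfies $\log Q=O(j^2)$.

The partition $\bigvee_{n=0}^{N-1}S^{-n}\mathcal P_l$ is determined by the number of points of $\omega\cap W$ and by their itineraries. Its entropy is at most
$$1+\log(1+\mu(W))+\mu(W)\log Q=O\big(j^2(5/2)^j\big)=o(N).$$
The theorem is proved.

\section{The barrier estimate and the constant norm property}

Let $T$ be any automorphism of $(X,\mu)$, and let $A\subset X$ satisfy
$$a=\mu(A)>0,\qquad C^2=\sum_{n\in\Z}\mu(A\cap T^nA)^2<\infty .$$
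Put $A_i=T^{-i}A$, and let $\xi_i$ be the indicator of the event $\{\omega\cap A_i=\varnothing\}$. Then $\xi_i=\xi_0\circ S^i$.

For a subspace $H\subset\C^N$ and $\eps>0$, let $\mathcal D(H,\eps)$ be the set of all $\eta\in\R^N$ such that
$$\max_i|\eta_i|\le1+a,\qquad\sum_i\eta_i|h_i|^2\le\eps\sum_i|h_i|^2\quad\text{for all }h\in H.$$
This set is compact and convex, and it contains $0$.

\stat{Theorem 4.1.}{For every $\eps>0$ there is $\delta=\delta(\eps,a,C)>0$ with the following property. Let $N\ge1$, $H\subset\C^N$, $\dim H\le\delta N$ and $t\in\{1,-1\}$. Then the random vector $f=\big(t(\xi_i-e^{-a})\big)_{i=1}^N$ satisfies
$$\EE\,\dist\big(f,\mathcal D(H,\eps)\big)^2\le\eps N,$$
where the distance is Euclidean.}

Proof. Put
$$\beta=\min\Big(\frac18,\frac{\eps}{20a}\Big),\qquad\theta=\frac{\eps\beta}{2C},\qquad\delta=\frac{\eps^3\theta^2}{8a}.$$
Let $x_i\in H$ be the projection of the $i$-th coordinate vector $e_i$. For $\eta\in\R^N$ define an operator on $H$ by $M(\eta)=\sum_i\eta_ix_ix_i^*$. Then $\sum_ix_ix_i^*$ is the identity of $H$, and $\langle M(\eta)h,h\rangle=\sum_i\eta_i|h_i|^2$ for $h\in H$.

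\head{Adding particles one at a time.}
Take an integer $m$ with $m>Na$ and $a\theta\sqrt N/m\le\beta$. Choose a set of measure $m$ containing $A_1,\dots,A_N$, and let $y_1,\dots,y_m$ be independent uniform points of it. Let $\xi_i^s$ be the indicator of the event that none of $y_1,\dots,y_s$ lies in $A_i$. With $q=1-a/m$, the variables
$$f_i^s=t\,(q^{m-s}\xi_i^s-q^m),\qquad0\le s\le m,$$
form a martingale that starts at $0$. Its increments are
$$f_i^s-f_i^{s-1}=-t\,w_i^s\Big(1_{A_i}(y_s)-\frac am\Big),\qquad w_i^s=q^{m-s}\xi_i^{s-1}\in[0,1].$$
As $m\to\infty$, the law of $(\xi^m_i)_{i\le N}$ tends to that of $(\xi_i)_{i\le N}$, and $q^m\to e^{-a}$. So it suffices to find a random vector $\eta^m\in\mathcal D(H,\eps)$ with $\EE\sum_i(f_i^m-\eta_i^m)^2\le\eps N$.

We shall choose sets $A_i^s\subset A_i$, depending only on $y_1,\dots,y_{s-1}$, and put $\eta^0=0$,
\begin{equation}\label{inc}
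\eta_i^s-\eta_i^{s-1}=\Delta_i=-t\,w_i^s\Big(1_{A_i^s}(y_s)-\frac{\mu(A_i^s)}m\Big).
\end{equation}
The weight $w_i^s$ vanishes once a point has fallen into $A_i$. Hence $|\eta_i^m|\le1+a$, whatever sets are chosen. We shall keep the operator $u_s-M(\eta^s)$ positive definite, where
$$u_s=\frac\eps2\Big(1+\frac sm\Big).$$
For $s=m$ this gives $\eta^m\in\mathcal D(H,\eps)$. Define the potential
$$\Phi_s=\tr\big(u_s-M(\eta^s)\big)^{-2},\qquad\Phi_0=4\eps^{-2}\dim H .$$
All random variables below take finitely many values.

\head{Choice of the sets.}
Suppose that $s-1$ steps have been made, and put $B=(u_s-M(\eta^{s-1}))^{-1}$. Convexity of $u\mapsto\tr(u-M(\eta^{s-1}))^{-2}$ gives
\begin{equation}\label{shift}
\tr B^2\le\Phi_{s-1}-\frac\eps m\tr B^3 .
\end{equation}
Define $W:\C^N\to H$ by $We_i=B^{1/2}x_i$, and let $G=W^*W$. Since $WW^*=B$, we have $\sum_{i,j}|G_{ij}|^2=\tr B^2$. Therefore the set
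$$I=\Big\{i:\ \sum_j|G_{ij}|^2\le\theta^2\Big\}$$
omits at most $\Phi_{s-1}/\theta^2$ indices. For $i\notin I$ put $A_i^s=\varnothing$. For $i\in I$ put
$$A_i^s=\Big\{y\in A_i:\ \sum_j|G_{ij}|\,1_{A_j}(y)\le\beta\Big\}.$$
For $i\in I$, the inequalities of Markov and Cauchy--Schwarz give
$$\mu(A_i\setminus A_i^s)\le\beta^{-1}\sum_j|G_{ij}|\,\mu(A_i\cap A_j)\le C\theta/\beta=\eps/2 .$$
This is the only place where the correlations are used. Summing over all $i$, we get
\begin{equation}\label{lost}
\sum_i\mu(A_i\setminus A_i^s)\le\frac{\eps N}2+\frac{a\,\Phi_{s-1}}{\theta^2}.
\end{equation}

\head{The barrier is not crossed.}
Let $J=\{i:y_s\in A_i^s\}$. For $i\in J$ we have $\sum_{j\in J}|G_{ij}|\le\beta$. So the Hermitian submatrix $G_{J\times J}$ has norm at most $\beta$, however large $J$ may be. Also $\|G_{I\times I}\|\le\theta\sqrt N$. Put
$$Z=W\,{\rm diag}(\Delta_i)\,W^*,\qquad Z_+=W\,{\rm diag}(|\Delta_i|)\,W^*.$$
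By \eqref{inc}, $|\Delta_i|\le1_J(i)+\frac am1_I(i)$. Hence
$$\|Z_+\|\le\|G_{J\times J}\|+\frac am\|G_{I\times I}\|\le2\beta\le\frac14 .$$
Write $Z=LUL^*$, where $L=W\,{\rm diag}(|\Delta_i|^{1/2})$ and $U$ is a diagonal matrix of signs. Since $LL^*=Z_+$, we obtain
$$\|Z\|\le1/4,\qquad Z^2\le2\beta Z_+ .$$
In particular, $u_s-M(\eta^s)=B^{-1/2}(1-Z)B^{-1/2}$ is positive definite.

\head{The potential does not grow on average.}
We use the inequality $\tr(BFBF)\le\tr(B^2F^2)$ for Hermitian $B,F$, and the bound $(1-z)^{-2}\le1+2z+5z^2$ for $|z|\le1/4$. They give
\begin{align*}
\Phi_s&\le\tr\big(B^2(1-Z)^{-2}\big)\le\tr B^2+2\tr(B^2Z)+10\beta\tr(B^2Z_+)\\
&=\tr B^2+\sum_i\big(2\Delta_i+10\beta|\Delta_i|\big)\langle B^3x_i,x_i\rangle .
\end{align*}
Given $y_1,\dots,y_{s-1}$, the mean of $\Delta_i$ is $0$ and the mean of $|\Delta_i|$ is at most $2a/m$. So the conditional mean of the last sum is at most
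$$\frac{20a\beta}m\tr B^3\le\frac\eps m\tr B^3 .$$
Together with \eqref{shift}, this shows that $\EE\Phi_s\le\EE\Phi_{s-1}$. Thus $\EE\Phi_s\le4\delta N/\eps^2$ for all $s$.

\head{The error.}
The difference $f_i^s-\eta_i^s$ is a martingale. Its $s$-th increment has conditional variance at most $\mu(A_i\setminus A_i^s)/m$. By \eqref{lost},
$$\EE\sum_i(f_i^m-\eta_i^m)^2\le\frac{\eps N}2+\frac{4a\delta N}{\eps^2\theta^2}=\eps N .$$
The theorem is proved.

\stat{Theorem 4.2.}{If $T$ has square summable correlations, then its Poisson suspension has the constant norm property.}

Proof. Let $g$ be a singular unit vector of $V=V_\phi$. Let $A$ be a subset of positive measure of one of the sets $X_j$. Fix $t=\pm1$ and $\eps>0$, and take $\delta\le\eps$ as in Theorem 4.1. Choose $N$ and $P$ by Lemma 2.1, and let $H$ be the range of $P$.

Put $h_i=V^ig$ and regard $h(\omega)=(h_i(\omega))_{i=1}^N$ as a vector of $\C^N\otimes\K$. Since $\phi$ is unitary, $|h_i(\omega)|=|g(S^i\omega)|$. Therefore
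\begin{equation}\label{stat}
\EE\sum_if_i|h_i|^2=Nt\int(\xi_0-e^{-a})|g|^2\,d\PP .
\end{equation}
Let $\eta(\omega)$ be the point of $\mathcal D(H,\eps)$ nearest to $f(\omega)$. The inequality defining $\mathcal D(H,\eps)$ extends to $H\otimes\K$, by expansion in a basis of $\K$. Applying it to $Ph(\omega)$, we get at almost every point
$$\sum_i\eta_i|h_i|^2\le\eps|h|^2+2(1+a)\,|h|\,|h-Ph| .$$
The mean of the right-hand side is at most $N(\eps+2(1+a)\sqrt\eps)$.

Next, $|f_i-\eta_i|\le2+a$, and $\EE\sum_i|f_i-\eta_i|\le N\sqrt\eps$ by Theorem 4.1. So for every $\Lambda>0$
$$\EE\sum_i|f_i-\eta_i|\,|h_i|^2\le N\Lambda\sqrt\eps+N(2+a)\int_{|g|^2>\Lambda}|g|^2\,d\PP .$$
Insert both bounds into \eqref{stat} and divide by $N$. Let $\eps\to0$, and then $\Lambda\to\infty$. We obtain $t\int(\xi_0-e^{-a})|g|^2d\PP\le0$ for both signs $t$.

Thus the probability measures $|g|^2\PP$ and $\PP$ agree on the events $\{\omega\cap A=\varnothing\}$. These events form a generating $\pi$-system, so $|g|=1$ almost everywhere. The theorem is proved.

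\stat{Corollary 4.3.}{Let $S$ have the constant norm property. Then any two singular vectors of $V_\phi$ satisfy
\begin{equation}\label{gram}
\langle g(\omega),g'(\omega)\rangle_\K=\langle g,g'\rangle\quad\text{almost everywhere.}
\end{equation}
If $\dim\K=d<\infty$, the singular subspace is spanned by at most $d$ eigenvectors. The automorphism $S$ is ergodic, and no cocycle over it with $\K\ne0$ has purely singular spectrum.}

Proof. The singular vectors form a closed invariant subspace, so \eqref{gram} follows by polarization. An orthonormal system of singular vectors is therefore orthonormal at almost every point, and it has at most $d$ elements. The indicator of an invariant set is singular for $\phi=1$, so it is constant. Finally, if all vectors were singular, every vector-valued function would have constant norm, which is false. The corollary is proved.

\section{Finite multiplicity and singular cocycles}

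A unitary operator has no countable Lebesgue component if and only if the multiplicity of its absolutely continuous part is finite (possibly zero) on a set of positive Lebesgue measure.

\stat{Theorem 5.1.}{Let $S$ be ergodic, and suppose that for some $\phi\in\Coc(S)$ the operator $V=V_\phi$ has no countable Lebesgue component. Then $V_\psi$ has singular spectrum for generic $\psi\in\Coc(S)$.}

Proof. Choose a set $E$ with $\lambda(E)>0$ on which the absolutely continuous multiplicity of $V$ is at most $d<\infty$. The spectral theorem gives a linear contraction $g\mapsto\hat g$ into $L_2(E,\lambda;\C^d)$ such that $\widehat{Vg}=z\hat g$ and $|\hat g|^2=w_g$ on $E$. Take $\kappa$ and $c$ from Lemma 2.3.

\head{One step.}
We claim that for every bounded $g$ and every $\eps>0$ there is a function $b:\Omega\to\{1,-1\}$ with
\begin{equation}\label{gain}
\PP(b\ne b\circ S)<\eps,\qquad\nu_E(bg,V)\le\kappa\,\nu_E(g,V)+\eps .
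\end{equation}
By Lemma 2.2, fix $\rho$ with $\frac12\big(\langle\rho(V)g,g\rangle+\int_E\rho^{-1}d\lambda\big)<\nu_E(g)+\eps/2$.

For a large integer $L$, take a Rokhlin tower of height $L^3$ with base $D$ whose complement has measure less than $1/L$. Split $D$ into finitely many sets $D_\alpha$ so that, for $0\le i<L^3$, the function $V^ig$ differs on $D_\alpha$ by at most $1/L$ from a constant $\gamma_{\alpha,i}$ with $|\gamma_{\alpha,i}|\le\|g\|_\infty$. For $0\le j<L^2$ put
$$g_{\alpha,j}=\sum_{jL\le i<(j+1)L}\gamma_{\alpha,i}V^{-i}1_{D_\alpha},\qquad\Omega_{\alpha,j}=\bigcup_{jL\le i<(j+1)L}S^iD_\alpha .$$
The functions $g_{\alpha,j}$ are supported on the disjoint sets $\Omega_{\alpha,j}$. Their sum $g'$ is within $1/L$ of $g$ on the tower, so $\|g-g'\|\to0$ as $L\to\infty$.

Let $b$ take independent uniform signs on the sets $\Omega_{\alpha,j}$, and let $b=1$ off the tower. Then $\PP(b\ne b\circ S)\le2/L$. Lemma 2.3 bounds the mean of $\nu_E(bg')$ over the signs by
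\begin{equation}\label{two}
\kappa\int_E\Big(\sum_{\alpha,j}|\hat g_{\alpha,j}|^2\Big)^{1/2}d\lambda+c\int_E\max_{\alpha,j}|\hat g_{\alpha,j}|\,d\lambda .
\end{equation}
Since $|\hat g_{\alpha,j}|\le L\|g\|_\infty|\hat 1_{D_\alpha}|$, the second integral is at most
$$L\|g\|_\infty\Big(\sum_\alpha\|1_{D_\alpha}\|^2\Big)^{1/2}\le\|g\|_\infty L^{-1/2}.$$
The first integral is at most
$$\frac12\Big(\sum_{\alpha,j}\langle\rho(V)g_{\alpha,j},g_{\alpha,j}\rangle+\int_E\rho^{-1}d\lambda\Big).$$
For fixed $n$, the sum $\sum_{\alpha,j}\langle V^ng_{\alpha,j},g_{\alpha,j}\rangle$ differs from $\langle V^ng',g'\rangle$ by at most $\|g\|_\infty^2|n|/L$, and so it tends to $\langle V^ng,g\rangle$. Hence \eqref{two} is at most $\kappa(\nu_E(g)+\eps/2)+o(1)$. Also $\nu_E(bg)\le\nu_E(bg')+\|g-g'\|$. So for large $L$ some choice of signs gives \eqref{gain}.

\head{Iteration.}
For $|b|=1$ put $\phi^b=\phi\cdot\bar b\cdot(b\circ S)$. Then $\nu_E(g,V_{\phi^b})=\nu_E(bg,V)$. Start with any unimodular $b_0$ and apply \eqref{gain} $n$ times, to $b_0g$, to $b_1b_0g$, and so on. For $b=b_0b_1\cdots b_n$ we obtain
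$$\PP(\phi^b\ne\phi^{b_0})\le n\eps,\qquad\nu_E(g,V_{\phi^b})\le\kappa^n\|g\|+n\eps .$$
The cocycles $\phi^{b_0}$ are dense. So for every bounded $g$ and every $k$, the open set $\{\psi:\nu_E(g,V_\psi)<1/k\}$ is dense. Taking a countable dense family of functions $g$, we see that a generic $V_\psi$ has no absolutely continuous spectrum on $E$.

Multiplication by a constant $z\in\T$ is a homeomorphism of $\Coc(S)$, and $V_{z\psi}=zV_\psi$. So the same conclusion holds for $zE$ in place of $E$. Countably many rotations of $E$ cover almost all of $\T$. The theorem is proved.

\stat{Corollary 5.2.}{Let $S$ have the constant norm property, and let $\psi\in\Coc(S)$. Then the absolutely continuous part of $V_\psi$ is countable Lebesgue. Either it is the whole operator, or its complement is one-dimensional and $\psi$ is cohomologous to a constant. In particular, $S$ has countable Lebesgue spectrum and is mixing.}

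Proof. No cocycle has purely singular spectrum, by Corollary 4.3. So Theorem 5.1 shows that $V_\psi$ has a countable Lebesgue component. The singular subspace has dimension at most one. If it contains a unit vector $g$, then $|g|=1$ and $\psi\cdot(g\circ S)=zg$ for some $z\in\T$. For $\psi=1$ this subspace consists of the constants. The corollary is proved.

\section{Isometric and generic extensions}

By an isometric extension we mean a skew product over $S$ that acts by translations on a homogeneous space of a compact metrizable group.

\stat{Theorem 6.1.}{Let $S$ have the constant norm property. Then every weakly mixing isometric extension of $S$ has countable Lebesgue spectrum, and so does the generic extension of $S$. In particular, this holds for the zero entropy suspension of Theorem 3.1.}

Proof. The base already has countable Lebesgue spectrum. So in both cases it is enough to exclude singular vectors orthogonal to the constants.

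By the Peter--Weyl theorem, the Koopman operator of an isometric extension is a direct sum of operators $V_\phi$ with $\dim\K<\infty$. By Corollary 4.3 its singular subspace is spanned by eigenfunctions. Under weak mixing these are constant.

For $R\in\Ext(S)$, let $Q_R$ be the projection onto the singular subspace of $V_R$. A weakly mixing automorphism has a weakly mixing circle extension \cite{JP}. Fix such an extension $R_0(\omega,y)=(S\omega,\psi(\omega)y)$. We show that, for every $g$,
\begin{equation}\label{cont}
\|Q_Rg\|\to0\quad\text{as }R\to R_0 .
\end{equation}
By linearity and density we may assume that $g=f(\omega)e(y)$, where $f$ is bounded and $e(y)=y^n$, $n\ne0$. Then $V_{R_0}^ig=f_ie$, where $f_i=V_{\psi^n}^if$.

Let $u$ be a singular unit vector of $V_R$. Since $\langle g,u\rangle=L^{-1}\sum_{i=1}^L\langle V_R^ig,V_R^iu\rangle$, we have
$$|\langle g,u\rangle|\le\max_{1\le i\le L}\|V_R^ig-V_{R_0}^ig\|+\Big\|\frac1L\sum_{i=1}^L\bar f_i\,V_R^iu\Big\| .$$
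By \eqref{gram}, the square of the last term equals
$$\frac1{L^2}\sum_{i,j=1}^L\langle f_j,f_i\rangle\langle V_R^iu,V_R^ju\rangle\le\frac1{L^2}\sum_{i,j=1}^L|\langle f_j,f_i\rangle| .$$
This bound depends on neither $R$ nor $u$. It tends to $0$ as $L\to\infty$ by Wiener's lemma, because $V_{\psi^n}$ has continuous spectrum. For fixed $L$, the first term tends to $0$ as $R\to R_0$. This proves \eqref{cont}.

By conjugation, \eqref{cont} holds at every point of the cohomology class of $R_0$, and this class is dense. Hence each set $\{R:\|Q_Rg\|<1/k\}$ contains a dense open set. Intersecting over $k$ and over a countable dense family of vectors $g$, we find that $Q_R=0$ for generic $R$. The theorem is proved.

\stat{Theorem 6.2.}{Let $S$ be ergodic, and suppose that $V_\psi$ has singular spectrum for some $\psi\in\Coc(S)$. Then the relative part $V_R$ has singular spectrum for generic $R\in\Ext(S)$. This applies to every ergodic $S$ without a countable Lebesgue component.}

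Proof. The cocycles with singular spectrum form a $G_\delta$-set by Lemma 2.2. This set contains a cohomology class, so it is dense. For $n\ne0$ the homomorphism $\psi\mapsto\psi^n$ is continuous. It is also open, because a cocycle close to $1$ has an $n$-th root close to $1$. Hence, for generic $\psi$, all the operators $V_{\psi^n}$, $n\ne0$, have singular spectrum.

The circle extension defined by such a $\psi$ has singular relative part. The same is true throughout its dense cohomology class in $\Ext(S)$, and Lemma 2.2 applies again. The last assertion follows from Theorem 5.1 with $\phi=1$. The theorem is proved.

\head{A system that does not lift Lebesgue spectrum.}
We use two known results.

(i) There is an automorphism whose Koopman operator has simple Lebesgue spectrum on the functions of mean zero \cite{OAI}.

(ii) Every ergodic automorphism of a non-atomic probability space has a cocycle $\varphi$ with values $\pm1$ such that $V_\varphi$ has Lebesgue maximal spectral type \cite{HP}.

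\stat{Theorem 6.3.}{There is an automorphism of zero entropy with countable Lebesgue spectrum whose generic extension has singular relative part.}

Proof. Let $S_0$ be the automorphism in (i). It has zero entropy, since positive entropy forces a countable Lebesgue component \cite{RS}. Let $S_{k+1}$ be the two-point extension of $S_k$ by a cocycle $\varphi_k$ as in (ii). Each step adds a summand $V_{\varphi_k}$ of Lebesgue type to the Koopman operator. So all the $S_k$ are ergodic, and their inverse limit $S$ has zero entropy and countable Lebesgue spectrum.

We show by induction that a generic cocycle in $\Coc(S_k)$ has singular spectrum. For $k=0$ this is Theorem 5.1. If it holds for $k$, choose $\psi$ such that both $V_\psi$ and $V_{\psi\varphi_k}$ are singular. Regarded as a cocycle over $S_{k+1}$, the function $\psi$ has the singular operator $V_\psi\oplus V_{\psi\varphi_k}$. Density of its cohomology class and Lemma 2.2 complete the step.

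Now let $g$ be a square integrable function measurable with respect to the factor $S_l$. The open set $\{\psi\in\Coc(S):\nu_\T(g,V_\psi)<1/n\}$ contains the singular cocycles of $\Coc(S_k)$ for every $k\ge l$. So it is dense. Such functions $g$ are dense in $L_2$, and therefore a generic cocycle over $S$ has singular spectrum. It remains to apply Theorem 6.2. The theorem is proved.

\medskip
The automorphisms of Theorems 3.1 and 6.3 are spectrally isomorphic, and both have zero entropy. Lebesgue spectrum lifts to the generic extension of the first and does not lift to the generic extension of the second.

\section{Remarks on the correlation condition and on disjointness}

\head{A dissipative square is not enough.}
Condition \eqref{l2} implies that $T\times T$ is dissipative, but dissipativity cannot replace it in Theorem 4.2. There are Sidon automorphisms with singular spectrum and dissipative Cartesian square \cite[Theorems 3.1 and 4.1]{R4}. In the suspension of such an automorphism, the function $\#(\omega\cap A)-\mu(A)$, where $0<\mu(A)<\infty$, is singular and has non-constant modulus.

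\head{Two questions.}
Let $S$ have the constant norm property, and let $g,g'$ be singular functions on an ergodic extension of $S$. By Rokhlin's skew product theorem and \eqref{gram}, the conditional expectation of $g\overline{g'}$ with respect to $S$ is constant. The proof controls only such quadratic expressions. {\it Is there a non-trivial automorphism of zero entropy that is disjoint from every stationary process with singular spectral measure?}

Our argument also does not cover changes of time. {\it Is there an ergodic automorphism of zero entropy all of whose induced automorphisms have a Lebesgue component?}

\end{document}
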